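\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\cH{\mathcal{H}}
\def\cO{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\cU{\mathcal{U}}
\def\la{\langle}
\def\ra{\rangle}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{notation}{Notation}
\numberwithin{equation}{section}

\begin{document}

\title{Lines in the Dwork Pencils of Arbitrary Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\ge6$ we determine the irreducible components, with their multiplicities, of the relative Hilbert scheme of lines in the Dwork pencil of degree $n$. We do the same for its fiber over every $t\in\CC$.
\end{abstract}

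\maketitle

\section*{Introduction}

\subsection*{0.1. The relative Hilbert scheme of lines in degree $n$}

Let $X_t\subset\PP^{n-1}$ be the Calabi--Yau hypersurface
\[ z_1^n+\dots+z_n^n=nt\,z_1\cdots z_n, \]
and let $\cH\subset G(2,n)\times\CC$ be the relative Hilbert scheme of lines. For $n=5$, Musta\c{t}\u{a} \cite{M} proved that $\cH$ is the union of a smooth surface and 375 sections, and that the general fiber of the surface consists of two curves. We find the corresponding decomposition in all higher degrees and for all $t$.

For $\epsilon\in\{0,1\}$, let $\Pi_\epsilon$ be the set of partitions $\pi$ of a subset $A\subset\{1,\dots,n\}$ of size $n-\epsilon$ into at least two blocks, each of size at least two. Let $F_\pi\subset G(2,n)$ be the reduced set of lines on which $z_i=0$ for $i\notin A$ and, for each block $B$, the coordinates $z_i$ $(i\in B)$ are proportional and satisfy $\sum_{i\in B}z_i^n=0$. It has dimension $|A|-4$. If $\pi$ has $s$ blocks of size two, it has $n^s$ irreducible components.

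Let $m$ be the size of the largest block and $r=|A|-m$. Call $\pi$ \emph{balanced} if $m\le r$, and put
\[ \mu(\pi)=\prod_{B\in\pi}(|B|-1)!,\qquad
\mu^*(\pi)=\begin{cases}\mu(\pi)&\pi\text{ balanced},\\[2pt]
\frac mr\,\mu(\pi)&\pi\in\Pi_0\text{ unbalanced},\\[2pt]
\frac{m(m+1)}{r(r+1)}\,\mu(\pi)&\pi\in\Pi_1\text{ unbalanced}.\end{cases}\]
Let $\cH^\circ\subset\cH$ be the open set where $t$ and all Pl\"ucker coordinates $p_{ij}$ are nonzero, and let $\cS$ be its reduced closure.

\begin{thmA}
Let $n\ge6$. Then $\cS$ is irreducible. If $n$ is odd, $\dim\cS=n-3$ and the fundamental cycle of $\cH$ is
\[ [\cH]=[\cS]+\sum_{\pi\in\Pi_1\ \mathrm{balanced}}\mu(\pi)\,[F_\pi\times\CC]. \]
If $n$ is even, $\cH$ is a local complete intersection of pure dimension $n-4$, and
\[ [\cH]=[\cS]+\sum_{\pi\in\Pi_1}\mu^*(\pi)\,[F_\pi\times\CC]+\sum_{\pi\in\Pi_0}\mu^*(\pi)\,[F_\pi\times\{0\}]+2[\cT]. \]
Here $\cT$ is empty unless $n=8$, when it is reduced with $210$ irreducible components.
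\end{thmA}

A general line of $\cT$ meets the eight coordinate hyperplanes in pairs, at four equianharmonic points.

\begin{thmB}
Let $n\ge6$. Then $[\cH_0]=\sum_{\pi\in\Pi_0}\mu(\pi)[F_\pi]$. For every $t\ne0$,
\[ [\cH_t]=[\cS_t]+\sum_\pi\mu^*(\pi)[F_\pi]+2[\cT_t], \]
where $\pi$ runs over $\Pi_1$ for even $n$, and over its balanced elements for odd $n$. The fibers $\cS_t$ and $\cT_t$ are generically reduced, and for $n=8$ the latter has $210$ components. The fiber $\cS_t$ is irreducible, with exactly these exceptions:
\begin{itemize}
\item $n=6$ and $t^6=5^4$, where it has $97$ components;
\item $n=6$ and $t^6=5^6/2^4$, where it has $10$ components.
\end{itemize}
\end{thmB}

In particular $\cS\to\CC$ has connected fibers for $n\ge6$, so the double cover in the Stein factorization of \cite{M} is special to the quintic. Smoothness does not persist either: for odd $n\ge7$, $\cS$ is not normal (Corollary \ref{class}). The limit at $t=\infty$ is not studied here.

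\subsection*{The mirror quotient}

Let $\hat G\cong(\ZZ/n)^{n-1}$ be the group of diagonal automorphisms $(\zeta_1:\dots:\zeta_n)$ with $\zeta_i^n=1$, and let $G$ be its subgroup $\prod\zeta_i=1$. For odd $n$, the quotient $\cS/\hat G$ is birational to $M_{0,n}$, as in \cite{Z}. For even $n$, it is birational to the hypersurface in $M_{0,n}$ cut out by the quadratic invariant of binary forms. For $n=6$ this is a K3 surface.

\subsection*{0.2. History of the problem}

Albano and Katz described the lines on the Fermat quintic \cite{AK1}. Using lines found by van Geemen, they showed that lines move in the general Dwork quintic \cite{AK2}. Musta\c{t}\u{a} \cite{M} then determined $\cH$ for $n=5$. Candelas, de la Ossa, van Geemen and van Straten \cite{COGS} parametrized her curves and identified their quotients by $G$ with the Wiman pencil.

The closest earlier work in higher degree is that of Zagier \cite{Z}. He expressed the parametrization in terms of $M_{0,5}$, and constructed the analogous family of lines over $M_{0,n}$ for every odd $n$. The existence of the family $\cS$ for odd $n$ is thus his, and the parametrization which opens Section 4 follows \cite{M,Z}. The set of lines on a Fermat hypersurface is classical; see \cite[Ch.~2]{D}. What we add is the completeness of the list of components, their multiplicities, the components $\cT$, and the decomposition of every fiber, in both parities.

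By a recent theorem of Yu \cite{Y}, which we do not use, the lines on a smooth hypersurface of degree $n$ in $\PP^{n-1}$ form a family of dimension at most $n-4$. For odd $n$, the family $\cS_t$ attains this bound.

\subsection*{0.3. Method of proof}

Away from $X_0$, a line in the pencil gives a binary form which is a combination of the $n$-th powers of its own linear factors. This is an apolarity condition on points of $\PP^1$. We bound its solution sets by testing it at the fixed points of a torus. The multiplicities come from weighted homogeneous initial forms. For the fibers, we show by intersecting with diagonals that any component carries more than half of the total degree.

\subsection*{0.4. Notations}

Throughout, $n\ge6$ and $N=n-1$. The space of forms of degree $d$ in $x,y$ is $V_d$. We set $y=1$ when convenient, and identify $\PP^1$ with $\PP(V_1)$.

The tuples $(\ell_1,\dots,\ell_n)\in V_1^n$ spanning $V_1$ form a principal $GL_2$-bundle over $G(2,n)$. On it, $\cH$ is defined by the vanishing of
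\[ E=\sum\ell_i^n-nt\,f\in V_n,\qquad f=\prod\ell_i. \]
These are $n+1$ equations, so all components of $\cH$ have dimension at least $n-4$, and those of $\cH_t$ at least $n-5$. We compute the multiplicity of a component as the length of a transversal slice at a general point.

\subsection*{0.5. Contents}

Sections 1 and 2 treat the lines of the Fermat hypersurface. Section 3 treats the other lines with a vanishing Pl\"ucker coordinate. Sections 4--6 treat $\cH^\circ$ and its fibers. Section 7 assembles the theorems.

\section{Binary forms and the lines in the Fermat hypersurface}

\begin{notation}
Put $[ax+by,cx+dy]=ad-bc$. For $g\in V_k$ and $h\in V_d$ with $k\le d$, let
\[ g\circ h=\tfrac{(d-k)!}{d!}\,g(\partial_y,-\partial_x)h. \]
This operation is $SL_2$-equivariant, $(gg')\circ h=g\circ(g'\circ h)$, and for linear forms $(L_1\cdots L_k)\circ L^d=\prod_j[L_j,L]\cdot L^{d-k}$. For $k=d$ it is a nondegenerate $(-1)^d$-symmetric pairing $\la g,h\ra$. In even degree we put $I(g)=\la g,g\ra$. Up to a scalar, this is the only quadratic invariant.
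\end{notation}

The form $x^ay^b\circ x^cy^d$ is a multiple of $x^{c-b}y^{d-a}$, and
\begin{equation}\label{mono}
x^ay^b\circ x^cy^d\ne0\iff b\le c\text{ and }a\le d.
\end{equation}
We use Sylvester's apolarity lemma \cite[\S1.3]{IK}: if $g=\prod L_a^{s_a}$ has degree $k\le n$, with the $L_a$ distinct in $\PP^1$, then
\[ W(g):=\{h\in V_n: g\circ h=0\}=\bigoplus_aL_a^{n-s_a+1}V_{s_a-1},\qquad\dim W(g)=k. \]

\begin{notation}
For $g=\sum g_jx^{N-j}y^j\in V_N$, define $T_g:V_1\to V_1$ by $T_g\eta=g\circ(\eta g)$. Thus $[\eta',T_g\eta]=\la\eta'g,\eta g\ra$.

If $n$ is odd, this form is alternating, so $T_g$ is a scalar $J(g)$. By \eqref{mono}, $J$ is a nonzero multiple of $I$. If $n$ is even, put
\[ Q_0=\la yg,yg\ra,\quad Q_1=\la xg,yg\ra,\quad Q_2=\la xg,xg\ra,\quad J(g)=\det T_g=Q_0Q_2-Q_1^2. \]
\end{notation}

We have $\la x^{n-j}y^j,x^jy^{n-j}\ra=(-1)^j/\binom nj$, and $\binom nj\ne\binom n{j+1}$ for even $n$. Hence
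\begin{equation}\label{Q}
Q_\nu=\sum_{i\le j,\ i+j=N-1+\nu}q_{ij}\,g_ig_j\qquad\text{with all }q_{ij}\ne0.
\end{equation}

\begin{lemma}\label{nonv}
Let $g=\prod L_a^{m_a}$ have degree $d$, with general $L_a$. Then $I(g)$ (for even $d$) and $J(g)$ (for $d=N$) are nonzero exactly when all $m_a\le d/2$.
\end{lemma}

\begin{proof}
If some $m_a>d/2$, then $g$ is a nullform and all its invariants vanish. Otherwise take the $L_a$ real and distinct.

For even $d$, sum $\prod[L,L']^2$ over all ways of arranging the $d$ linear factors of $g$ in pairs $\{L,L'\}$. The sum is invariant, symmetric, and of degree two in each factor, so it is a fixed multiple of $I(g)$. Its terms are nonnegative. One is positive: list equal factors consecutively and pair the $j$-th with the $(j+d/2)$-th. Thus $I(g)\ne0$.

For odd $d=N$, this argument shows that $I(\eta g)\ne0$ for every real $\eta\ne0$. So the real quadratic form $\eta\mapsto I(\eta g)$ is definite, and its determinant $J(g)$ is nonzero.
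\end{proof}

\begin{proposition}\label{fermat}
Let $|A|\le n$. The scheme $\sum_{i\in A}\ell_i^n=0$ in $V_1^A$ is the union of the sets
\[ \hat F_\pi=\Big\{\text{for each $B\in\pi$, the $\ell_i$ $(i\in B)$ are proportional and }\sum_{B}\ell_i^n=0\Big\}, \]
where $\pi$ runs over the partitions of $A$, $|A|\ge2$, into blocks of size at least two. Its multiplicity along $\hat F_\pi$ is $\mu(\pi)$.
\end{proposition}

\begin{proof}
The $n$-th powers of at most $n+1$ distinct points of $\PP^1$ are independent. Grouping the nonzero $\ell_i$ by proportionality, and adding the zero ones to any block, gives the first claim.

Near a general point of $\hat F_\pi$, write $\ell_i=a_i(x-u_iy)$ and $c_i=a_i^n$. The equations say that the functional $P\mapsto\sum c_iP(u_i)$ vanishes on $\cO[X]/\prod_A(X-u_i)$, where $\cO$ is the local ring. By the Chinese remainder theorem they are equivalent to
\[ \sum_{i\in B}c_i(u_i-u_{i_B})^j=0\qquad(B\in\pi,\ 0\le j<|B|), \]
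where $i_B$ is a chosen element of $B$.

Fixing the $u_{i_B}$, and all the $c_i$ other than the $c_{i_B}$, gives a transversal slice. On it, the equation with $j=0$ determines $c_{i_B}$. The others are homogeneous of degrees $1,\dots,|B|-1$ in $|B|-1$ variables. No proper subsum of the $c_i$ $(i\in B)$ vanishes, so by Vandermonde their only common zero is the origin. Each block therefore contributes a factor $(|B|-1)!$ to the length.
\end{proof}

Thus $[\cH_0]=\sum_{\Pi_0}\mu(\pi)[F_\pi]$, and the locus $f=0$ in $\cH$ is $\bigcup_{\Pi_1}F_\pi\times\CC$.

\section{The scheme $\cH$ near $\cH_0$ and near the base locus}

Put $g=\ell_1\cdots\ell_{n-1}$ and $\eta=\ell_n$. Then
\begin{equation}\label{syz}
f\circ E=-nt\la f,f\ra,\qquad g\circ E=\big(\la g,\eta^{n-1}\ra-nt\,T_g\big)\eta.
\end{equation}
For $\pi\in\Pi_1$ we always assume that the omitted index is $n$.

\begin{lemma}\label{odd}
Let $n$ be odd. Where $f\ne0$, the scheme $\cH$ is locally defined by $n$ equations. For unbalanced $\pi\in\Pi_1$, the set $F_\pi\times\CC$ lies in the union of the components of $\cH$ of dimension at least $n-3$.
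\end{lemma}

\begin{proof}
By \eqref{syz}, $E$ is a section of the rank $n$ bundle $W(f)$.

By Lemma \ref{nonv}, a general point of $F_\pi\times\CC$ lies on the hypersurface $\la g,\eta^{n-1}\ra=ntJ(g)$. On this hypersurface $E$ is a section of the rank $n-1$ bundle $W(g)$. So $n$ equations define a subscheme of $\cH$ through the point.
\end{proof}

\begin{proposition}\label{mult}
Let $\pi\in\Pi_1$, and assume it balanced if $n$ is odd. Then $\cH$ has multiplicity $\mu^*(\pi)$ along $F_\pi\times\CC$, and so has $\cH_t$ along $F_\pi$ for every $t\ne0$. If $n$ is even and $\pi\in\Pi_0$, then $\cH$ has multiplicity $\mu^*(\pi)$ along $F_\pi\times\{0\}$. In particular, these sets are unions of components.
\end{proposition}

The unbalanced case needs two lemmas. For $S\subset\{1,\dots,k\}$, let $o_S\in(\PP^1)^k$ be the point with $L_a=x$ for $a\in S$ and $L_a=y$ otherwise. If $|S|$ is $1$ or $k-1$, then $o_S$ lies in the $SL_2$-orbit closure of every tuple of distinct points. For numbers $d_a$ we write $d(S)=\sum_{a\in S}d_a$.

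\begin{lemma}\label{window}
Let $P\subset(\PP^1)^k$ be an irreducible $SL_2$-invariant hypersurface of multidegree $(d_a)$ which is not a diagonal. Then at least four of the $d_a$ are nonzero. If $a\notin S$ and neither $o_S$ nor $o_{S\cup\{a\}}$ lies on $P$, then $d_a=0$.
\end{lemma}

\begin{proof}
The first claim holds because $SL_2$ is transitive on triples of distinct points. The equation of $P$ is invariant under the diagonal torus, so it can be nonzero at $o_S$ only if $d(S)=\frac12\sum d_a$.
\end{proof}

\begin{lemma}\label{nondeg}
Let $n=m+r+\epsilon$ be even, with $m>r\ge2$ and $\epsilon\in\{0,1\}$. Let $(c_1,\dots,c_m)$ be general subject to $\sum c_i=0$. If $\eta\in V_\epsilon$ and
\[ \sum c_i(x-u_i)^n-\eta(x)\prod(x-u_i) \]
has degree less than $r$, then all $u_i$ are equal and $\eta=0$.
\end{lemma}

\begin{proof}
If all $u_i$ are equal, the sum vanishes and $\eta=0$. Suppose instead that the $x-u_iy$ take $q\ge2$ distinct values $L_a$, with multiplicities $m_a$. Let $C_a$ be the corresponding subsums of the $c_i$. Put
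\[ L_0=y,\qquad h=L_0^r\prod_{a=1}^qL_a^{m_a},\qquad\bar h=L_0^r\prod_{a=1}^qL_a,\qquad\Lambda(\eta)=\bar h\circ(\eta h). \]
The hypothesis says that $\eta h\equiv\sum C_aL_a^n$ modulo $W(y^r)$. So $\eta\ne0$, $\Lambda(\eta)=0$, and the pair $((L_a),[\eta])$ determines $[C_1:\dots:C_q]$.

This last point is general in a $\PP^{q-2}$, and it is unchanged by affine substitutions in $x$. Hence, for some $(m_a)$, the pairs with $\Lambda(\eta)=0$ form a subset of dimension at least $q$ in $\CC^q\times\PP(V_\epsilon)$. This leaves two cases.

\emph{Case 1: $\Lambda$ has a kernel for all $(L_a)$.} If all $m_a\le(m+r)/2$, then $\eta\mapsto h\circ(\eta h)$ is generically injective by Lemma \ref{nonv}, and it factors through $\Lambda$. If $m_1>(m+r)/2$, specialize $L_1$ to $x$ and the other $L_a$ to $y$. Then $\bar h=xy^{r+q-1}$ with $r+q-1<m_1$, and $\Lambda$ is injective by \eqref{mono}. So this case does not occur.

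\emph{Case 2: $\epsilon=1$ and, letting $L_0$ vary too, $\Lambda$ vanishes on a hypersurface $P\subset(\PP^1)^{q+1}$ as in Lemma \ref{window}.} The point $o_{\{1,\dots,q\}}$ lies on $P$. There $\Lambda(y)=x^qy^r\circ x^my^{r+1}$, so $q\ge r+2$.

Suppose that $\{1,\dots,q\}=S\sqcup S'\sqcup\{a\}$ with
\[ m(S)\ge|S'|+r,\qquad m(S')+r\ge|S|. \]
By \eqref{mono}, $\Lambda(x)\ne0$ at $o_S$ and $\Lambda(y)\ne0$ at $o_{S\cup\{a\}}$, so $d_a=0$.

If $q+r$ is odd, such a splitting exists for every $a$: take $|S|=|S'|+r$. If $q+r$ is even, then $q\ne m$, so some $m_b\ge2$. For $a\ne b$, take $b\in S$ and $|S|=|S'|+r-1$. Thus at most two degrees of $P$ are nonzero, contrary to Lemma \ref{window}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mult}]
First let $\pi$ be balanced. By Lemma \ref{nonv} and \eqref{syz}, the local ideal of $\cH$ at a general point contains the coefficients of $\ell_n$ if $\pi\in\Pi_1$ and $t\ne0$. It contains $t$ if $\pi\in\Pi_0$. Now apply Proposition \ref{fermat}.

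Next let $n$ be even and $\pi\in\Pi_\epsilon$ unbalanced, with largest block $B$. Put $\eta=t$ if $\epsilon=0$. If $\epsilon=1$, put $\eta=\ell_n$ and fix $t\ne0$. Use the slice of Proposition \ref{fermat}, with $u_{i_B}=0$, and let $\eta$ vary as well. The coordinates on the slice are $s=\sum_Bc_i$, the $m-1$ remaining $u_i$ $(i\in B)$, the coefficients of $\eta$, and $r$ coordinates $v$ from the other blocks.

With $g'=\prod_{A\setminus B}\ell_i$, we have $E=E'+\sum_{A\setminus B}\ell_i^n$, where
\[ E'=\sum_Bc_i(x-u_i)^n+\epsilon\,\eta^n-\lambda\,\eta\,g'\prod_B(x-u_i) \]
and $\lambda$ is a unit. Since $g'$ is prime to $x$, we have $V_n=W(g')\oplus x^rV_{n-r}$. So $E=0$ is equivalent to
\[ \text{(i)}\ \ E'\in W(g'),\qquad\text{(ii)}\ \ E\equiv0\bmod x^r. \]

Fix $v$, and let $E'_j$ be the coefficient of $x^j$ in $E'$. Condition (i) reads $E'_j+\sum_{i<r}\alpha_{ij}(v)E'_i=0$ for $r\le j\le n$. The equation with $j=n$ expresses $s$ as a series in $u,\eta$ without constant term.

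Give the $u_i$ weight $1$, and the coefficient of $x^j$ in $\eta$ weight $n-m-j$. For $r\le j<n$, the $j$-th equation then starts in weight $n-j$. After rescaling $\eta$, its initial form is the coefficient of $x^j$ in the polynomial of Lemma \ref{nondeg}. By that lemma these forms vanish together only at the origin. The weighted B\'ezout theorem shows that (i) has length
\[ d=\frac{m!}{r}\quad(\epsilon=0),\qquad d=\frac{(m+1)!}{r(r+1)}\quad(\epsilon=1) \]
at $s=u=\eta=0$, for every small $v$.

The germ defined by (i) is therefore a complete intersection, finite and flat of degree $d$ over the $v$-space. The section $s=u=\eta=0$ already contributes $d$ to each fiber, so it is the whole support. On this section the $r$ equations (ii) become $\sum_{A\setminus B}\ell_i^n=0$, of length $\mu(\pi)/(m-1)!$. Since the germ is Cohen--Macaulay, the total length is $d\,\mu(\pi)/(m-1)!=\mu^*(\pi)$.
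\end{proof}

\section{Lines of van Geemen type}

Suppose now that $t\ne0$ and $f\ne0$. Write $\ell_i=a_i(x-u_iy)$, scaled so that $nt\prod a_i=1$. This part of $\cH$ is then the image, under a smooth morphism of relative dimension $3$, of the scheme $\cU\subset(\CC^*)^n\times\CC^n$ defined by
\begin{equation}\label{U}
\sum a_i^n(x-u_iy)^n=\prod(x-u_iy).
\end{equation}
From now on $f$ denotes the right side of \eqref{U}.

Consider a stratum on which the $x-u_iy$ take $k<n$ distinct values $L_a$, with multiplicities $m_1\ge\dots\ge m_k$. For $n=5$ such lines are those of van Geemen. Put
\[ \bar f=\prod L_a,\qquad Z=\Big\{\bar f\circ\prod L_a^{m_a}=0\Big\}\subset(\PP^1)^k, \]
and let $Z^\circ\subset Z$ be the part where the $L_a$ are distinct.

Exactly on $Z^\circ$, there is a unique expression $f=\sum C_aL_a^n$. Equation \eqref{U} then says that $\sum a_i^n=C_a$ on the $a$-th group of indices. The solutions $(a_i)$ form a set of dimension $n-k$, if there are any. Since $m_1\ge2$, the product $\prod a_i$ is nonconstant on each component of this set. So if $Z^\circ$ has codimension $c$, then
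\begin{equation}\label{strat}
\text{the stratum has dimension}\le n-3-c\text{ in }\cH,\text{ and}\le n-4-c\text{ in each }\cH_t.
\end{equation}

\begin{proposition}\label{vg}
Always $c\ge1$. If $n$ is even, then $c\ge2$ unless $(m_a)=(2,2,2,2)$. In that case $Z^\circ$ consists of the two orbits whose cross-ratio satisfies $\rho^2-\rho+1=0$.
\end{proposition}

\begin{proof}
By \eqref{mono},
\[ o_S\notin Z\iff m(S)\ge|S^c|\text{ and }m(S^c)\ge|S|. \]
Taking $1\in S$ and $|S|=\lfloor k/2\rfloor$ gives $c\ge1$. If $Z^\circ\ne\emptyset$, then $o_{\{1\}}\in Z$, so $2\le m_1\le k-2$. Now let $n$ be even.

\emph{The type $(2,1,\dots,1)$.} Put $L_1=y$ and $g=\bar f$, so that $g_0=0$ and $g_1\ne0$. The condition is $T_gy=0$, that is, $Q_0=Q_1=0$. By \eqref{Q} this determines $g_{N-2}$ and $g_{N-1}$, so $c\ge2$.

\emph{The other types with $k\ge5$.} Suppose that $Z$ contains a hypersurface as in Lemma \ref{window}. Then $d_a=0$ whenever the indices other than $a$ split as $S\sqcup S'$ with $m(S)>|S'|$ and $m(S')>|S|$. Such a splitting exists for every $a\ge3$:
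\begin{itemize}
\item If $k$ is even, then $m_1+m_2\ge4$. Take $1,2\in S$ and $|S|=|S'|-1$.
\item If $k$ is odd and $m_2\ge2$, take $1\in S$, $2\in S'$ and $|S|=|S'|$.
\item If $k$ is odd and $m_2=1$, then $m_1\ge4$ by parity. Take $1\in S$ and $|S|=|S'|-2$.
\end{itemize}
This contradicts Lemma \ref{window}.

\emph{The types with $k=4$.} These are $(2,2,1,1)$ and $(2,2,2,2)$. Take $(L_a)=(y,x,x-y,x-\rho y)$. A nonzero combination of the $L_a^n$ divisible by $x^2y^2$ exists exactly when $\rho^{n-2}=1$, and it has $C_3:C_4=\rho:-1$. It is proportional to $f$ exactly when
\[ \sum_{j=2}^{n-2}(-1)^j\binom nj(1+\rho+\dots+\rho^{j-2})\,x^{n-2-j}=\binom n2\big((x-1)(x-\rho)\big)^{(n-4)/2}. \]
For $n=6$ this requires $1+\rho=1+\rho^2=0$, which is impossible. For $n=8$ the coefficient of $x^2$ gives $\rho^2-\rho+1=0$, and this implies all the other conditions.
\end{proof}

For $n=8$, let $\cT$ be the reduced closure of the strata of type $(2,2,2,2)$. There are $105$ ways to pair the indices and two values of $\rho$.

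\begin{proposition}\label{octic}
Each of these $210$ choices gives an irreducible fourfold whose stratum has irreducible fibers over all $t\ne0$. Both $\cH$ and $\cH_t$ have multiplicity $2$ along them.
\end{proposition}

\begin{proof}
Fix the $L_a$. By the last proof $(C_a)$ is proportional to $(-1,1-\rho,\rho,-1)$, so no $C_a$ vanishes. Let $\Phi=\{a^8+b^8=1,\ ab\ne0\}$ and $\phi=ab$. The stratum is a finite quotient of $\Phi^4$, and its fibers come from the hypersurfaces $\prod_a\phi(P_a)=\text{const}$.

The cover $\phi:\Phi\to\CC^*$ is Galois, with dihedral group $\mathbb D$ of order $16$. Each reflection $(a,b)\mapsto(\zeta b,\zeta^{-1}a)$ has a fixed point. A component of our hypersurface maps onto a coset of a subtorus in $(\CC^*)^4$. Hence it contains a point at which $\phi(P_a)$ is any prescribed branch value and the other three values are not branch values. Such a point is smooth on the hypersurface.

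So the stabilizer of the component contains a reflection from each conjugacy class in each factor of $\mathbb D^4$. Two nonconjugate reflections generate $\mathbb D$, and $\mathbb D^4$ permutes the components transitively. This proves irreducibility.

For the multiplicity put $c_i=a_i^8$. For the $a$-th pair $\{i,j\}$ use the coordinates
\[ C_a=c_i+c_j,\qquad\beta_a=\frac{c_i-c_j}{C_a},\qquad q_a=\frac{u_i+u_j}2,\qquad\delta_a=\frac{u_i-u_j}2. \]
Then \eqref{U} reads
\[ \sum_aC_a\big((x-q_a)^8-8\beta_a\delta_a(x-q_a)^7+O(\delta_a^2)\big)=\prod_a\big((x-q_a)^2-\delta_a^2\big)=f. \]
Work near a point of the stratum with all $\beta_a\ne0$, at which $f=f^0$. By \eqref{syz}, this equation is equivalent to its image under a fixed projection $V_8\to W(f^0)$, together with $I(f)=0$. The forms $(x-q_a)^8,(x-q_a)^7$ are a basis of $W(f^0)$. So the projected equation determines $C$ and $\delta$ as functions of $q$ and $\beta$.

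Put $\bar f=\prod(x-q_a)$ and $\iota=I(\bar f)$. Up to a unit, $\iota$ is $\rho^2-\rho+1$, so it is a local coordinate, and $\delta=0$ where $\iota=0$. To first order the equations involve $\beta_a$ only through $\beta_a\delta_a$. Therefore $\beta_a\delta_a$ is, modulo $\iota^2$, the product of $\iota$ and a function of $q$.

The only quartic invariants of a binary quartic are the multiples of $I^2$. Thus $I(\bar f^2)=k_0\iota^2$, with $k_0\ne0$ by Lemma \ref{nonv}. It follows that
\[ I(f)=\iota^2\Big(k_0+\sum_{a=1}^4k_a(q)\beta_a^{-2}\Big)+O(\iota^3). \]
For fixed $q$ and $t$, the stratum is locally given by $\prod(1-\beta_a^2)=\text{const}$, and $t$ is a submersion on it. The bracket does not vanish identically there, because any one $\beta_a$ can tend to $0$ while the others do not. So at a general point of each fiber the remaining equation is $\iota^2=0$.
\end{proof}

\section{Algebraic description of $\cH^\circ$}

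\begin{notation}
For $(L_i)\in(\PP^1)^n$ put $f=\prod L_i$ and $f_i=f/L_i$. Let $M$ be the subscheme $\la f,f\ra=0$; for odd $n$ it is all of $(\PP^1)^n$. Let $H_{ab}$ be the diagonal $L_a=L_b$, and $h_i$ the point class of the $i$-th factor. On $M$ we have $[L_i,f_i\circ f]=0$, so
\[ f_i\circ f=\theta_iL_i \]
for a section $\theta_i$ of a line bundle of class $2\sum_{j\ne i}h_j$. For odd $n$, $\theta_i=J(f_i)$.
\end{notation}

In the chart $L_i=x-u_iy$, the section $\theta_i=-\la yf_i,f\ra$ is homogeneous of degree $n-1$ in $u$. Every $SL_2$-invariant subvariety meets this chart in a cone, and its \emph{degree} will mean the degree of that cone.

For distinct $u_i$, the operators $f\circ$ and $f_i\circ$ have no common kernel on $V_n$. Applying them turns \eqref{U} into
\begin{equation}\label{ci}
u\in M,\qquad a_i^n=c_i:=\frac{\theta_i}{\prod_{j\ne i}(u_j-u_i)}.
\end{equation}
Thus $\cH^\circ$ has pure dimension $\dim M-3$, and $\cH^\circ/\hat G$ is an open subset of the image of $M$ in $M_{0,n}$. For $t\ne0$ put
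\[ Y_t=\Big\{(nt)^n\prod_i\theta_i=\prod_{i\ne j}[L_i,L_j]\Big\}\subset M, \]
and let $Y_t^\circ$ be the complement of the diagonals in $Y_t$. Then $\cH_t^\circ$ is an \'etale $G$-cover of $Y_t^\circ/PGL_2$, given by $a_i^n=c_i$ and $nt\prod a_i=1$.

The base locus of the pencil $(Y_t)$ is the union of the schemes
\[ \Gamma_{ab}^j=M\cap H_{ab}\cap\{\theta_j=0\}, \]
where $\Gamma^a_{ab}=\Gamma^b_{ab}$. For $j\ne a,b$, call a point of $\Gamma^j_{ab}$ \emph{simple} if $\Gamma^j_{ab}$ is smooth of codimension two in $M$ there, no other $\theta_i$ vanishes, and no other two $L_i$ coincide.

At a simple point $Y_t$ has the equation $\theta_j=\text{unit}\cdot(u_a-u_b)^2$, so it is smooth. Along $\Gamma^j_{ab}\subset Y_t$ we have
\begin{equation}\label{ord}
\operatorname{ord}\theta_j=2,\qquad(\operatorname{ord}c_i)_i=2\mathbf e_j-\mathbf e_a-\mathbf e_b,
\end{equation}
where the $\mathbf e_i$ are the standard basis vectors.

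\begin{lemma}\label{indep}
On an intersection of diagonals isomorphic to $(\PP^1)^k$, $k\ge3$, the classes $[M]\cdot[\theta_j]$, one for each of the $k$ factors, are linearly independent.
\end{lemma}

\begin{proof}
Here $[\theta_j]=2(\sum m_ih_i-h_j)$, with positive $m_i$ of sum $n$. These classes are independent because $n\ne1$. The class $[M]$ is either $1$ or ample, so multiplication by it is injective on $H^2$ by the hard Lefschetz theorem.
\end{proof}

\begin{proposition}\label{gamma}
Let $n\ge7$. Each $\Gamma^j_{ab}$ is irreducible, generically reduced, and of codimension two in $M$. For $j\ne a,b$ its general point is simple.
\end{proposition}

\begin{proof}
By homogeneity we may fix $L_a=L_b=y$. Then $g=f_j$ lies in $y^sV_{N-s}$, with $s=1$ if $j\in\{a,b\}$ and $s=2$ otherwise. The scheme $\Gamma=\Gamma^j_{ab}$ is given by $T_gL_j=0$. Define $\Xi\subset\PP(y^sV_{N-s})$ by $Q_0=Q_1=0$ if $n$ is even and $s=1$, and by $J=0$ in the other cases.

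\emph{Step 1: $\Xi$ is irreducible.} For odd $n$ it is a quadric of rank $N+1-2s\ge3$.

Let $n$ be even. By \eqref{Q}, the restriction of $Q_0$ to $y^2V_{N-2}$ has rank $N-4\ge3$, so it is irreducible, and it does not divide $Q_1$. If $s=1$, the part $g_1=0$ of $\Xi$ therefore has codimension three and contains no component. On the part $g_1\ne0$ the equations determine $g_{N-2}$ and $g_{N-1}$.

If $s=2$, then $J=Q_0Q_2-Q_1^2$ is linear in $g_{N-1}$, with leading coefficient a nonzero multiple of $g_2Q_0$. It is not divisible by $Q_0$. It is not divisible by $g_2$ either, by Lemma \ref{nonv}, since $3\le N/2$. So $J$ is irreducible.

\emph{Step 2: ordering the roots.} Let $\tilde\Xi\subset(\PP^1)^{N-s}$ be the preimage of $\Xi$ under the finite flat multiplication map. The pencil
\[ x^{N-1}+x^{N-2}+c\quad(s=1),\qquad x^{N-2}+x+c\quad(s=2) \]
lies in the smooth locus of $\Xi$. This is immediate from the equations; for even $n$ and $s=2$, note that $Q_0=Q_1=0$ and $dJ=Q_2\,dQ_0\ne0$ on it.

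Both pencils have full symmetric monodromy. The first group is transitive and contains a transposition and a cycle fixing just one root. The second is transitive and generated by transpositions. Hence $\tilde\Xi$ is irreducible and generically reduced.

\emph{Step 3: passing to $\Gamma$.} If $s=1$, then $\Gamma=\tilde\Xi$. If $s=2$ and $n$ is odd, then $\Gamma=\tilde\Xi\times\PP^1$.

If $s=2$ and $n$ is even, then $\Gamma\to\tilde\Xi$ is an isomorphism where $T_g\ne0$. As $\Gamma$ is defined by two equations, it suffices to show that $Q_0=Q_1=Q_2=0$ has codimension at least three in $y^2V_{N-2}$. Let $g_i$ be the first nonzero coefficient. If $i\le n/2-2$, the equations determine $g_{N-1-i}$, $g_{N-i}$ and $g_{N+1-i}$. If $i=n/2-1$ or $i=n/2$, then $Q_0$ or $Q_2$ is nonzero. If $i>n/2$, then $n/2-1\ge3$ coefficients vanish.

\emph{Step 4: simplicity.} For fixed $a,b$, the $n-1$ varieties $\Gamma^j_{ab}$ have distinct classes by Lemma \ref{indep}. So for $j\ne a,b$, no other $\theta_i$ vanishes on $\Gamma^j_{ab}$. In particular $L_j\ne L_i$ at its general point. By Step 2 the remaining $L_i$ are distinct from each other and from $y$.
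\end{proof}

\section{Properties of the fibers $\cS_t$ for $n\ge7$}

\begin{proposition}\label{fiber}
For $n\ge7$ and every $t\ne0$, the schemes $Y_t$ and $\cH^\circ_t$ are irreducible and generically reduced, and $\dim\cH_t^\circ=\dim\cH^\circ-1$.
\end{proposition}

\begin{proof}
All the $\Gamma^j_{ab}$ have degree $\gamma=(n-1)\deg M$. The cone $Y_t$ meets each $H_{ab}$ and each $\{\theta_j=0\}$ only in a union of these. So $Y_t$ is a divisor of degree $n\gamma$ on $M$, with no component inside $H_{ab}$ or $\{\theta_j=0\}$.

Let $Y$ be a reduced component of $Y_t$, and write
\[ Y\cdot H_{ab}=\nu_{ab}\,\Gamma^a_{ab}+\sum_{j\ne a,b}\nu^j_{ab}\,\Gamma^j_{ab}. \]
Restrict the class of $Y$ to $H_{ab}\cap H_{cd}$ in the two possible ways, and apply Lemma \ref{indep}. This gives $\nu^j_{ab}=\nu^j_{cd}$ for $j\notin\{a,b,c,d\}$; call this number $\nu_j$. For disjoint pairs it also gives $\nu_{ab}=\nu_a+\nu_b$. Hence $\deg Y=\gamma\sum\nu_j$, and some $\nu_j$ is positive.

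Then $Y$ contains all $\binom{n-1}2$ varieties $\Gamma^j_{ab}$ with $a,b\ne j$. By \eqref{ord}, $\theta_j$ vanishes to order two on each of them. B\'ezout's theorem gives
\[ (n-1)\deg Y\ge2\binom{n-1}2\gamma,\qquad\text{so}\qquad\deg Y\ge(n-2)\gamma>\tfrac12\deg Y_t. \]
Thus $Y$ is the only component, and it has multiplicity one.

The cover $a_i^n=c_i$, $nt\prod a_i=1$ of $Y_t^\circ$ has as its group the vectors of sum zero in $(\ZZ/n)^n$. By \eqref{ord}, its monodromy over the smooth locus contains every $2\mathbf e_j-\mathbf e_a-\mathbf e_b$. Differences of these give every $\mathbf e_a-\mathbf e_c$, so the cover is irreducible.
\end{proof}

\section{Properties of the fibers $\cS_t$ for $n=6$}

We use the classical description of the invariants of six points, due to Joubert and Coble; see \cite{HMSV}. The ring of $SL_2$-invariants having equal degree in $L_1,\dots,L_6$ is $\CC[\xi_1,\dots,\xi_6]/(e_1,e_3)$. The $\xi_i$ have degree one, and the $e_k$ are their elementary symmetric functions. A permutation of the $L_i$ permutes the $\xi_i$ through an outer automorphism of $S_6$, and multiplies them by its sign.

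By symmetry, $I(f)$ is a multiple of $e_2$, and $\prod_{i<j}[L_i,L_j]$ is a multiple of $e_5$. So the quotient of $M$ is the smooth K3 surface
\[ K=\{e_1=e_2=e_3=0\}\subset\PP^5. \]
It consists of stable orbits, because $I(x^3y^3)\ne0$. The product $\prod\theta_i$ is a symmetric section of $\cO_K(10)$, hence a combination of $e_5^2$ and $e_4e_6$. Thus
\begin{equation}\label{kappa}
t^{-6}=6^6\prod c_i=\alpha+\beta\kappa,\qquad\kappa=e_4e_6/e_5^2,
\end{equation}
for constants $\alpha,\beta$.

Let $K_\kappa\subset K$ be the curve $e_4e_6=\kappa e_5^2$. The base points of this pencil form two $S_6$-orbits. In the first, of size $120$, the $\xi_i$ are the sixth roots of unity. The second, of size $90$, is the orbit of $(0,0,1,i,-1,-i)$.

\begin{lemma}\label{six}
For $j\ne a,b$, the set $\Gamma^j_{ab}$ has two points on $K$. They are simple, and together these points form the first orbit.
\end{lemma}

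\begin{proof}
Put $L_a=L_b=y$ and $g=f_j$. Stability gives $g_2\ne0$, and we may arrange $g_3=0$. By \eqref{Q}, $Q_0\ne0$, $Q_1=0$, and $J$ is a nonzero multiple of $g_2^3g_4$. So $\Gamma^j_{ab}$ is smooth there, $g_4=0$ and $L_j=x$. By stability we may scale to $f=xy^2(x^3-y^3)$, whose last three factors have two cyclic orders.

One computes $f_a\circ f=y/10$, so $\theta_a\ne0$. If $\theta_i$ vanished for one of the last three factors, it would vanish for all three by symmetry. Then $xy^2\circ f=0$, which is false. So the points are simple.

They are base points of the pencil and have a symmetry of order three. The stabilizers in the second orbit have order eight.
\end{proof}

\begin{lemma}\label{pencil}
We have $t^{-6}=5^{-4}(1-\frac{36}{25}\kappa)$. Every $K_\kappa$ is reduced. It is irreducible for $\kappa\ne0,\frac14,\frac{25}{36}$. The curve $K_{1/4}$ has ten components, with stabilizers conjugate to $S_3\wr S_2$.
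\end{lemma}

\begin{proof}
By Lemma \ref{six}, $\prod c_i$ is nonconstant, so $\beta\ne0$. The identity
\[ y(x^5-y^5)=-\tfrac1{30}\sum_{\zeta^5=1}\zeta^{-1}(x-\zeta y)^6-\tfrac56y^6 \]
gives a point of $K$ with $t^{-6}=5^{-4}$. This point is fixed by a $5$-cycle, so its $\xi_i$ are $0$ and the fifth roots of unity. There $\kappa=0$, and therefore $\alpha=5^{-4}$.

The curve $K_0$ is the reduced union of $\{e_4=0\}$ and the six curves $\{\xi_i=0\}$. For $\kappa\ne0$, scale $\xi$ so that $e_5=-e_4$. The $1/\xi_i$ are then the points of a fiber of
\[ P(w)=w^4+w^5+\kappa w^6. \]
So $K_\kappa$ is reduced, and its components correspond to the cosets of the monodromy group of $P$. This group contains a $6$-cycle.

Suppose that $P$ is a composite of polynomials of degrees two and three, both fixing $0$. Both must vanish to order two at $0$, so the quadratic one is a monomial. As $P$ is not even, it is a square, and $\kappa=\frac14$. In that case the group preserves two blocks of size three and contains a transposition, so it is $S_3\wr S_2$.

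For other $\kappa$ the group is primitive. It contains a transposition or a $3$-cycle, and so equals $S_6$, unless the two nonzero critical points $p\pm q$ are distinct and have the same critical value. That condition reads $\int_{-1}^1(p+q\tau)^3(1-\tau^2)\,d\tau=0$, or $5p^2+3q^2=0$. It gives $\kappa=\frac{25}{36}$.

Finally, the curve $\prod\theta_i=0$ is $K_{-\alpha/\beta}$. The stabilizer of its component through a simple point of $\Gamma^j_{ab}$ fixes $j$, so its order divides $120$. This forces $-\alpha/\beta=\frac{25}{36}$.
\end{proof}

\begin{proposition}\label{sextic}
For $n=6$ and $t\ne0$, the curve $\cH^\circ_t$ is reduced. It has $10$ components if $t^6=5^6/2^4$, it has $97$ if $t^6=5^4$, and it is irreducible otherwise.
\end{proposition}

\begin{proof}
The two special values are $\kappa=\frac14$ and $\kappa=0$. For a component $C$ of $K_\kappa$, let $G_C\subset G\cong(\ZZ/2)^4\times(\ZZ/3)^4$ be the monodromy group of the cover over $C$. It is normalized by the stabilizer of $C$, and there are $[G:G_C]$ components over $C$. If $C$ contains all $120$ simple points, then $G_C=G$ as in Proposition \ref{fiber}. This settles $\kappa\ne0,\frac14$.

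\emph{The value $\kappa=\frac14$.} The stabilizer of $C$ is the normalizer of a Sylow $3$-subgroup. So it also acts on the $L_i$ as $S_3\wr S_2$, say with blocks $\{1,2,3\}$ and $\{4,5,6\}$. Its orbits on the labels $(\{a,b\},j)$ have sizes $6$, $18$ and $36$. Since $C$ contains twelve simple points, their labels are those for which $\{a,b,j\}$ is a block. By \eqref{ord}, $G_C$ contains $(\ZZ/2)^4$.

If $G_C\ne G$, some character of order three is trivial on $G_C$ and fixed by the $3$-group $A_3\times A_3$. The only fixed characters of order three are $(\zeta_1\zeta_2\zeta_3)^{\pm4}$. So
\[ R=\frac{p_{12}p_{13}p_{23}}{p_{45}p_{46}p_{56}} \]
descends from a component of the cover to a function on $C$. As $R^6$ is invariant under $S_3\times S_3$, this group acts on $R$ through a character, and $3$-cycles fix $R$.

The cycle $(456)$ acts nontrivially on $C$ and fixes its points on $\Gamma^3_{12}$. So the order of $R$ at these points is divisible by three. By \eqref{ord} that order is one. Hence $G_C=G$.

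\emph{The value $\kappa=0$.} The curve $e_4=0$ is irreducible, because $X^6+X+c$ has monodromy $S_6$. It contains all the simple points, so it contributes one component.

The curve $C=\{\xi_1=0\}$ is Bring's curve, a smooth canonical curve of genus four. It meets $e_5=0$ transversally, in $30$ points of the second orbit. Each of these therefore lies on exactly one $H_{ab}$. There $\prod\theta_i$ has a double zero on $C$, and by Lemma \ref{six} only $\theta_a$ and $\theta_b$ vanish. So all the $c_i$ are units.

The stabilizer of $C$ acts on the $L_i$ as $PGL_2(\mathbb F_5)$, transitively on pairs. Hence $D_{ab}=C\cap H_{ab}$ has degree two, and
\[ \operatorname{div}(p_{ab}/p_{ac})^6=6(D_{ab}-D_{ac}). \]
Put $\xi_2=-4v_0$ and $\xi_{3+j}=\sum_{k=0}^3i^{jk}v_k$ for $0\le j\le3$. Then $C$ is given by
\[ 5v_0^2+v_2^2+2v_1v_3=0,\qquad10v_0^3=v_2(v_1^2+v_3^2). \]
The plane $v_2=0$ cuts out three times the pair of points $(0,0,1,\pm i,-1,\mp i)$. These are the only fixed points on $C$ of the cycle $(\xi_3\,\xi_4\,\xi_5\,\xi_6)$, so they form one $D_{ab}$. By symmetry every $3D_{ab}$ is a plane section.

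Therefore every $(p_{ab}/p_{ac})^3$ descends to $C$, and $G_C\subset(\ZZ/3)^4$. The group $G_C$ is nontrivial, since $D_{ab}\sim D_{ac}$ would make $C$ hyperelliptic. An element of order five acts irreducibly on $(\ZZ/3)^4$, so $G_C=(\ZZ/3)^4$. The total is $1+6\cdot16=97$.
\end{proof}

\section{The components of $\cH$ and the class $[\cS_t]$}

\begin{proof}[Proof of Theorems A and B]
The scheme $\cH^\circ$ has pure dimension $n-3$ for odd $n$, and $n-4$ for even $n$. By Propositions \ref{fiber} and \ref{sextic}, its fibers are generically reduced divisors, and the general one is irreducible. So $\cS$ is irreducible and has multiplicity one. The rest of $\cH$ consists of $\cH_0$, the sets $F_\pi\times\CC$ with $\pi\in\Pi_1$, and the strata of Section 3. The cycle $[\cH_0]$ is given by Proposition \ref{fermat}.

Let $n$ be odd. By \eqref{strat} and Proposition \ref{vg}, all these remaining sets have dimension at most $n-4$. So $\cS$ is the only component of dimension at least $n-3$. By Lemma \ref{odd} it contains every point with $f\ne0$, and every unbalanced $F_\pi\times\CC$. Proposition \ref{mult} gives the other components and their multiplicities. For $t\ne0$, the fiber $\cS_t$ has pure dimension $n-4$, while $\cH_t\setminus\cH_t^\circ$ has dimension at most $n-5$. So $\cH_t^\circ$ is dense in $\cS_t$.

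Let $n$ be even. Apart from $\cT$, the strata of Section 3 are too small to contain a dense subset of a component of $\cH$ or of $\cH_t$. So $\cH$ has the expected dimension $n-4$ and is a local complete intersection. Propositions \ref{mult} and \ref{octic} give the multiplicities. For $t\ne0$, the cycle $[\cH_t]$ is the intersection of $[\cH]$ with the fiber. Its multiplicities along the $F_\pi$ and the octic strata are already accounted for by $F_\pi\times\CC$ and by those strata. Hence $\cS_t$ and $\cT_t$ have no further components.

In both cases the components of $\cS_t$ are those of $\cH^\circ_t$, which were counted in Propositions \ref{fiber} and \ref{sextic}.
\end{proof}

\begin{corollary}\label{class}
For odd $n\ge7$, the variety $\cS$ is not normal. For all $t$, in terms of Schubert classes on $G(2,n)$,
\[ [\cS_t]=\sum_{\pi\in\Pi_0}\ \prod_{B\in\pi}n\,(|B|-1)!\ \sigma_{|B|-1,1}. \]
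\end{corollary}

\begin{proof}
Where $f\ne0$, the scheme $\cH$ is a generically reduced local complete intersection by Lemma \ref{odd}, so it coincides with $\cS$. Thus $[\cS_t]=[\cS_0]=[\cH_0]$ in the Chow ring.

The set $\hat F_\pi$ is a product of cones, one for each block. Degenerate $\sum_Ba_i^n$ to the $n$-th power of a single $a_i$. This shows that the cone of $B$ has $GL_2$-equivariant class $n\,\sigma_{1,1}\sigma_{|B|-2}=n\,\sigma_{|B|-1,1}$, which proves the formula.

Finally let $\pi\in\Pi_0$ have two blocks. At a general point of $F_\pi\times\{0\}$, the image of $dE$ lies in $L_1^{n-1}V_1+L_2^{n-1}V_1+\CC f$. This space has dimension at most $5$, while $\cS$ has codimension $n$. So $\cS$ is singular along a divisor.
\end{proof}

\end{document}
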